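\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Slip}{\mathrm{Slip}}
\newcommand{\Satbar}{\overline{\mathrm{Sat}}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\VPS}{\mathrm{VPS}(Q,H)}
\newcommand{\VPSgood}{\mathrm{VPS}^{\mathrm{good}}(Q,H)}
\newcommand{\VPSsbl}{\mathrm{VPS}^{\mathrm{sbl}}(Q,H)}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{corollary}[lemma]{\bf Corollary}
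\numberwithin{equation}{section}

\title{Smoothness of the variety of polar simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jelisiejew, Ranestad and Schreyer that,
for a full rank quadric in four or five variables, the variety of polar simplices
is smooth both in the multigraded Hilbert scheme and in the Grassmannian. The
proof rests on one explicit family of five points on a conic. It needs no
obstruction theory, no classification of limit ideals and no computer.
\end{abstract}

\maketitle

\section{Introduction}

A polar simplex of a full rank quadric $Q=\{q=0\}$ in $n$ variables is a set of
$n$ points of $\PP^{n-1}$ that comes from writing $q$ as a sum of $n$ squares.
These simplices form one orbit of $\SO_n$, of dimension $\binom n2$. We are
concerned with two compactifications of this orbit.

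Let $S$ be the coordinate ring of $\PP^{n-1}$ and regard $q$ as a functional on
$S_2$, with kernel $q_2^\perp$. Put $H=(1,n,n,\ldots)$. The multigraded Hilbert
scheme $\Hilb^H$ is the projective scheme representing families of homogeneous
ideals $I$ for which each $(S/I)_d$ is locally free of rank $H(d)$,
see~\cite[Theorem~1.1, Corollary~1.2]{HS}. The apolarity condition $q(I_2)=0$
defines a closed subscheme $\VPS$. As in~\cite{JRS}, we write $\VPSgood$ for its
open subscheme of saturated ideals, $\VPSsbl$ for the closure of the latter, and
$\VPSsbl_G$ for the image of $\VPSsbl$ under
\[
  \pi\colon \VPS\to \GG\bigl(\tbinom n2,q_2^\perp\bigr),\qquad I\mapsto I_2 .
\]
Closures and images are scheme-theoretic. Our purpose is to reprove the
following result, which is~\cite[Theorem~1.3]{JRS}.

\begin{theorem}[Propositions~\ref{five} and~\ref{four}]\label{main}
If $n=4$ or $n=5$, then the schemes $\VPSsbl$ and $\VPSsbl_G$ are smooth and
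irreducible of dimension $\binom n2$.
\end{theorem}

The difficulty lies at the unsaturated ideals in $\VPSsbl$. In~\cite{JRS} these
are classified using the obstruction theory of~\cite{JM}. Smoothness of
$\VPSsbl$ is then deduced from tangent space estimates on the component
$\Slip^H$ of $\Hilb^H$, and smoothness of $\VPSsbl_G$ from three versal
deformations computed in Macaulay2.

The argument below has three steps. For $n=5$, a Borel subgroup of $\SO_5$ fixes
at most two points of the whole Grassmannian, and only one of them needs
attention. Near that point, a slice to the group action is given by the plane
schemes
\begin{equation}\label{intro}
  yz=c,\qquad z^2-tz=a_0+a_1y+a_2y^2+a_3y^3 .
\end{equation}
The six coefficients are coordinates on the slice in $\VPSsbl_G$. One quartic
and one quintic vanishing on~\eqref{intro} then provide coordinates on the slice
in $\VPSsbl$. Finally, the varieties for $n=4$ are components of the fixed loci
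of a reflection acting on those for $n=5$.

We also recover the Fano property of $\VPSsbl_G$ (Corollary~\ref{fano}) and the
link with the Gorenstein locus and with $\Slip^H$ (Proposition~\ref{link}).
Neither is used for Theorem~\ref{main}. We do not revisit the degree and linear
section results of~\cite{JRS}, or irreducibility for larger $n$.

\subsection{Earlier work}
Ranestad and Schreyer~\cite[\S5]{RS} covered the saturated locus by open sets
that are affine spaces for $n\le5$. Proposition~\ref{good} is their result; we
prove it by hand from a single identity in a Frobenius algebra. The dictionary
between apolar schemes and such algebras appears in~\cite[Lemma~2.6]{RS}
and~\cite[\S2]{JRS}, and the operation of adding an orthogonal point
in~\cite[\S2]{RS}. Reduction to Borel-fixed points is a standard device, central
to border apolarity~\cite{BB}. The two ideals of Lemma~\ref{fixedideals} are
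those reached by explicit degenerations in~\cite[Proposition~4.7]{JRS}.

The Grassmannian model is also the variety of reductions of the symmetric pair
$(\SL_n,\SO_n)$ in the sense of~\cite{LB}. Iliev and Manivel~\cite{IM} studied
the analogous varieties for $\mathfrak{gl}_n$ through local equations at closed
orbits, in the spirit of Section~\ref{sec:good}. As far as we recall, the
Grassmannian model for $n=4$ is treated from this point of view in~\cite{LB2};
we could not consult that paper, and nothing here depends on it. What we add is
the use of the family~\eqref{intro} for both compactifications, and the passage
from $n=5$ to $n=4$.

\subsection{Legend}
Section~\ref{sec:good} deals with saturated ideals. Section~\ref{sec:limit}
finds the Borel-fixed points for $n=5$ and constructs the slice.
Theorem~\ref{main} is proved in Section~\ref{sec:smooth}, and
Section~\ref{sec:further} contains the two complements.

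\subsection{Notation}
The field $k$ has characteristic zero. The schemes above commute with field
extension, so we take $k$ algebraically closed. Let $V=S_1$, with the
nondegenerate form $\langle u,u'\rangle=q(uu')$, and let $G=\SO(V)$. Isotropic
vectors are understood to be nonzero. We abbreviate
\[
  K=q_2^\perp,\qquad \GG=\GG\bigl(\tbinom n2,K\bigr),\qquad
  Y=\VPSsbl,\qquad X=\VPSsbl_G .
\]
An orthonormal basis $u_1,\ldots,u_n$ of $V$ gives a polar simplex, with ideal
$(u_iu_j: i\neq j)$. These ideals form a $G$-orbit $\Theta\subset\VPSgood$. The
stabilizer is the finite group of signed permutations of determinant one. Except
in Proposition~\ref{link}, we assume $n\in\{4,5\}$.

\section{The saturated locus}\label{sec:good}

For $0\neq\ell\in V$, let $\GG_\ell\subset\GG$ be the open affine set of spaces
$W$ with $S_2=W\oplus\ell V$, and put $U_\ell=\pi^{-1}(\GG_\ell)\subset\VPS$.
A point $W$ of $\GG_\ell$ defines a product on $V$ by
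\[
  uu'\equiv \ell\,(u*u')\mod W .
\]
This product is commutative, has unit $\ell$, and satisfies
$\langle u,u'\rangle=\langle\ell,u*u'\rangle$ since $q(W)=0$. Its structure
constants are the standard Grassmannian coordinates of $W$.

\begin{lemma}\label{algebra}
The map $\pi$ identifies $U_\ell$ with the closed subscheme of $\GG_\ell$ on
which $*$ is associative. Every $U_\ell$ lies in $\VPSgood$, and the $U_\ell$
with $\ell$ isotropic cover $\VPSgood$.
\end{lemma}

\begin{proof}
Let $I$ be a point of $U_\ell$ with values in any $k$-algebra, and extend scalars
to that algebra. From $(S/I)_2=\ell\,(S/I)_1$ we get
$(S/I)_{d+1}=\ell\,(S/I)_d$ for all $d\ge1$. These modules are locally free of
the same rank, so $\ell$ is a nonzerodivisor. Cancelling $\ell^2$ shows that $*$
is associative, and $I_d$ is the kernel of the multiplication map
$S_d\to (V,*)$. Conversely, if $*$ is associative, these kernels form a point of
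$U_\ell$ with $I_2=W$. This proves the first claim and shows that the ideals in
$U_\ell$ are saturated.

If $I\in\VPS$ is saturated, the linear zerodivisors on $S/I$ form a finite union
of proper subspaces of $V$. This union cannot contain the isotropic cone, which
is irreducible and spans $V$. So some isotropic $\ell$ is a nonzerodivisor, and
$I\in U_\ell$ because $H(1)=H(2)$.
\end{proof}

\begin{proposition}\label{good}
If $\ell$ is isotropic, then $U_\ell\simeq\Aff^{\binom n2}$.
\end{proposition}

\begin{proof}
Choose an isotropic $e_0$ with $\langle\ell,e_0\rangle=1$ and an orthonormal
basis $e_1,\ldots,e_{n-2}$ of the orthogonal complement of $\ell$ and $e_0$. The
functions
\[
  C_{ijh}=\langle e_i*e_j,e_h\rangle=\langle\ell,e_i*e_j*e_h\rangle,
  \qquad 0\le i,j,h\le n-2,
\]
are symmetric in their indices. They generate the coordinate ring of $U_\ell$,
since products with the unit $\ell$ are known. Let $i\ge1$ and $j,h\neq i$.
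Expand both sides of
$\langle e_i*e_i,e_j*e_h\rangle=\langle e_i*e_j,e_i*e_h\rangle$ by the rule
\[
  \langle u,u'\rangle=\langle u,\ell\rangle\langle u',e_0\rangle
  +\langle u,e_0\rangle\langle u',\ell\rangle
  +\sum_{s\ge1}\langle u,e_s\rangle\langle u',e_s\rangle .
\]
The result is
\begin{equation}\label{assoc}
  C_{0jh}+\langle e_j,e_h\rangle\,C_{0ii}
  =\sum_{s\ge1}\bigl(C_{ijs}C_{ihs}-C_{iis}C_{jhs}\bigr).
\end{equation}
With $j\geq1$, $h=0$, and then with $j=h=0$, this eliminates $C_{00j}$ and
$C_{000}$. With $j,h\ge1$, the right side involves only functions with no index
zero. For $n=5$ we obtain the $C_{0jh}$ with $j\neq h$ and the three sums
$C_{0ii}+C_{0jj}$, hence all remaining functions, as polynomials in the ten
functions with no index zero. For $n=4$ we obtain $C_{011}+C_{022}$, so the four
functions with no index zero, together with $C_{011}$ and $C_{012}$, generate the
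ring.

In both cases $U_\ell$ is a closed subscheme of $\Aff^{\binom n2}$. The group $G$
is transitive on isotropic vectors, so by Lemma~\ref{algebra} the open set
$U_\ell$ meets $\Theta$. Thus $\dim U_\ell\ge\binom n2$, and $U_\ell$ is the
whole affine space.
\end{proof}

\begin{corollary}\label{integral}
The schemes $Y$ and $X$ are integral of dimension $\binom n2$, with open orbit
$\Theta$. For every $\ell\ne0$, the map $\pi$ is an isomorphism from $U_\ell$
onto $X\cap\GG_\ell$, and both are smooth.
\end{corollary}

\begin{proof}
The scheme $\VPSgood$ is covered by affine spaces, and $\Theta$ is dense in each
of them. So it is smooth and integral, and its closure $Y$ and the image $X$ are
integral. The remaining claims follow from Lemma~\ref{algebra}.
\end{proof}

\section{Limit ideals in five variables}\label{sec:limit}

Let $n=5$. Choose a basis $x,y,z,v,w$ of $V$ whose only nonzero pairings are
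\[
  \langle x,w\rangle=\langle y,v\rangle=\langle z,z\rangle=1,
\]
and give its elements the \emph{weights} $0,1,2,3,4$. Up to a shift, this grading
comes from a one-parameter subgroup of the diagonal torus $T\subset G$. Let
$B\supset T$ be the Borel subgroup that does not lower weights, and let $N$ be
the unipotent radical of the opposite Borel subgroup. The simple root vectors of
$B$ are
\[
  D_1\colon x\mapsto y,\ v\mapsto -w,\qquad\quad
  D_2\colon y\mapsto z,\ z\mapsto -v,
\]
the other basis vectors being sent to zero. The first weight spaces of $K$ are
\[
  K^0=kx^2,\quad K^1=kxy,\quad K^2=ky^2\oplus kxz,\quad K^3=kyz\oplus kxv .
\]
Let $M=K^{\le2}$, and let $J$ be the ideal generated by $J_2=K^{\ge3}$:
\[
  J=(yz,\ xv,\ xw-z^2,\ yv-z^2,\ yw,\ zv,\ zw,\ v^2,\ vw,\ w^2).
\]

\subsection{Borel-fixed points}

\begin{lemma}\label{fixedspaces}
A $B$-fixed point $W\in\GG$ either equals $J_2$ or lies in $\GG_x$.
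\end{lemma}

\begin{proof}
The representation $K$ of $G$ is irreducible and $x^2$ is fixed by $N$, so
$K^{i+1}=D_1K^i+D_2K^i$ for $i\geq0$. The space $W$ is graded by weight, and if
it contains $K^i$, it contains $K^{\ge i}$. It has codimension four in $K$. So
either $W=K^{\ge3}$, or $W$ contains $K^{\ge4}$ and has codimension one in each
of $K^0,\ldots,K^3$.

In the second case $W\cap K^2$ is spanned by $y^2$ or by $xz$, as these have
different $T$-characters. It cannot contain $xz$, because $D_1(xz)=yz$ and
$D_2(xz)=-xv$ span $K^3$. Hence $W=ky^2\oplus kyz\oplus K^{\ge4}$, which is a
complement to $xV$ in $S_2$.
\end{proof}

\begin{lemma}\label{fixedideals}
A $B$-fixed ideal $I\in\VPS$ with $I_2=J_2$ is equal to
\[
  J+(y^4)\qquad\text{or}\qquad J+(x^3z,\,y^5).
\]
\end{lemma}

\begin{proof}
The generators of $J$ show that $z^2V\subset J$ and that $vV$ and $wV$ lie in
$J_2+kz^2$. So $J$ agrees with $(v,w,yz,z^2)$ in degrees $d\ge3$, and $(S/J)_d$
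has the basis $x^d,x^{d-1}y,\ldots,y^d,x^{d-1}z$. In particular $I_3=J_3$, and
$I_4/J_4$ is a $B$-stable line. The basis monomials have different
$T$-characters and the line is killed by $D_1$, so it is spanned by $y^4$ or
$x^3z$. The quotient by $J+(y^4)$ already has Hilbert function $H$. The quotient
by $J+(x^3z)$ agrees with $k[x,y]$ in degrees at least four. In that case $I$
contains a binary quintic, which for the same reason is $y^5$, and again the
Hilbert function is then $H$.
\end{proof}

\subsection{Five points on a conic}

Let $P=\Aff^6$ have coordinates $c,t,a_0,a_1,a_2,a_3$, and let $P^\circ$ be the
open set $ca_3\neq0$. Put
\[
  a=a_0+a_1y+a_2y^2+a_3y^3,\qquad b=a_2y+a_3y^2 .
\]
For $p\in P^\circ$ consider the algebra
\[
  A_p=k[y,z]/(yz-c,\ z^2-tz-a)\simeq k[y]/(y^2a+tcy-c^2).
\]
It has dimension five and $z=c/y$, so $z^2,z,1,y,y^2$ is a basis. The two
defining relations give
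\begin{equation}\label{table}
\begin{aligned}
  a&=z^2-tz, & yb&=a-a_0-a_1y, & b^2&=a_2\,yb+a_3\,y^2b,\\
  ya&=cz-tc, & y^2b&=ya-a_0y-a_1y^2,\ & ab&=a_2\,ya+a_3\,y^2a,\\
  y^2a&=c^2-tcy, & zb&=c(a_2+a_3y), & a^2&=\textstyle\sum_i a_i\,y^ia.\\
  y^3a&=c^2y-tcy^2,\ & za&=a_0z+c(a_1+b),
\end{aligned}
\end{equation}
Thus every product of two of $1,y,z,b,a$ is a combination of the basis with
coefficients that are \emph{polynomials} on $P$.

Let $\lambda\colon A_p\to k$ be the coefficient of $z^2$. By~\eqref{table},
\[
  \lambda(z^2)=\lambda(a)=\lambda(yb)=1,\qquad \lambda(b^2)=a_2,\qquad
  \lambda(a^2)=a_0,
\]
and $\lambda$ vanishes on the other ten products. Therefore the homomorphism
\[
  \varphi\colon S\to A_p,\qquad
  (x,y,z,v,w)\mapsto\bigl(1,\ y,\ z,\ b-\tfrac12a_2y,\ a-\tfrac12a_0\bigr)
\]
satisfies $\lambda\circ\varphi=q$ on $S_2$. As $q$ is nondegenerate, $\varphi$
maps $V$ bijectively onto $A_p$. The kernels of $\varphi$ on the spaces $S_d$
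thus form an ideal $I_p\in U_x$.

For $f\in J_2$ we have $\lambda\varphi(f)=0$, so there is a unique
$\rho_p(f)\in M$ with $f-\rho_p(f)\in I_p$. For instance,
\begin{equation}\label{rho}
\begin{aligned}
  \rho_p(yz)&=cx^2, & \rho_p(xw-z^2)&=-\tfrac12a_0x^2-txz,\\
  \rho_p(xv)&=\tfrac12a_2xy+a_3y^2,\quad &
  \rho_p(yv-xw)&=-\tfrac12a_0x^2-a_1xy-\tfrac12a_2y^2,\\
  \rho_p(zv)&=c\,(\tfrac12a_2x^2+a_3xy).
\end{aligned}
\end{equation}
Since $\rho_p$ is polynomial in $p$, the space
$W_p=\{f-\rho_p(f): f\in J_2\}$ is defined for all $p\in P$. It lies in $X$,
because $P^\circ$ is dense. Give $c,t,a_i$ the weights $3,2,4-i$. Then all the
formulas above are homogeneous. The entries of $\rho_p$ therefore have positive
weight, and $W_0=J_2$.

Let $\Omega\simeq\Hom(J_2,M)$ be the open set in $\GG$ of complements to $M$ in
$K$. It is stable under $N$, since $M$ is.

\begin{proposition}\label{chart}
The map $\Phi\colon N\times P\to X\cap\Omega$, $(g,p)\mapsto g\cdot W_p$, is an
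isomorphism.
\end{proposition}

\begin{proof}
An element $\xi$ of the Lie algebra of $N$ has the form
\[
  x\mapsto0,\quad y\mapsto\xi_1x,\quad z\mapsto\xi_2y+\xi_3x,\quad
  v\mapsto\xi_4x-\xi_2z,\quad w\mapsto-\xi_1v-\xi_3z-\xi_4y .
\]
The differential of $\Phi$ at $(1,0)$ sends $(\xi,p)$ to the map $J_2\to M$ whose
value on $f$ is the $M$-component of $\xi f$ minus the part of $\rho_p(f)$ linear
in $p$. Its values on $yz$ and $zv$ are
\[
  \xi_1xz+\xi_2y^2+\xi_3xy-cx^2\qquad\text{and}\qquad\xi_4xz .
\]
So on the kernel of the differential we have $\xi=0$ and $c=0$, and then $p=0$
by~\eqref{rho}. Hence the differential is injective.

Identify $N$ with its Lie algebra by the exponential map, and give
$\xi_1,\ldots,\xi_4$ the weights $1,1,2,3$. The coordinates of $\Omega$ pull back
to homogeneous elements of the positively graded polynomial ring $k[N\times P]$.
They span the cotangent space at the origin, so by induction on the weight they
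generate the ring. Thus $\Phi$ is a closed immersion of $\Aff^{10}$ into the
integral tenfold $X\cap\Omega$, hence an isomorphism.
\end{proof}

\section{Smoothness of the two compactifications}\label{sec:smooth}

\subsection{The case $n=5$}

\begin{proposition}\label{five}
For $n=5$ the varieties $X$ and $Y$ are smooth.
\end{proposition}

\begin{proof}
The singular loci are projective and $G$-stable. By the Borel fixed point
theorem, it suffices to prove smoothness at the $B$-fixed points.
Corollary~\ref{integral} covers the points in or over $\GG_x$, and
Proposition~\ref{chart} shows that $X$ is smooth at $J_2$. By
Lemma~\ref{fixedspaces}, it remains to treat $Y$ at a point $I$ that is one of
the two ideals of Lemma~\ref{fixedideals}.

Let $Y_P$ be the scheme-theoretic preimage in $Y$ of $\Phi(1\times P)$. By
Proposition~\ref{chart} and equivariance, the preimage of $\Omega$ in $Y$ is
$N\times Y_P$. So $Y_P$ is integral of dimension six, and we must show that the
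maximal ideal $\fm$ of the domain $\OO=\OO_{Y_P,I}$ has six generators. Let
$\cI\subset S\otimes\OO$ be the universal ideal. Homogenizing the formulas for
$ya$ and $y^2a$ in~\eqref{table} gives the forms
\[
  F_4=\sum_{i=0}^3a_ix^{3-i}y^{i+1}+tcx^4-cx^3z,\qquad
  F_5=\sum_{i=0}^3a_ix^{3-i}y^{i+2}+tcx^4y-c^2x^5 .
\]
The part of $Y_P$ over $P^\circ$ is dense and consists of the ideals $I_p$, which
contain these forms. Hence $F_4,F_5\in\cI$, and $c$ and $a_3$ are nonzero in
$\OO$.

We use the following criterion. Suppose that an ideal $\fa\subset\fm$ contains
$c,t,a_0,\ldots,a_3$, and that each generator of $I$ outside $J$ is congruent
modulo $\fa$ to an element of $\cI$. Then $\fa=\fm$. Indeed, the generators of
$J$ have the same property, by means of $f-\rho_p(f)$. So the image of $\cI$ in
$S\otimes\OO/\fa$ contains $I\otimes\OO/\fa$. The two ideals are equal, as their
quotients are free of the same rank in each degree. The monomorphism
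$\Spec\OO/\fa\to\Hilb^H$ is therefore constant, and $\OO/\fa=k$.

\smallskip
\emph{The ideal $I=J+(y^4)$.} The monomials $x^4,x^3y,x^2y^2,xy^3,x^3z$ form a
basis of $(S/I)_4$, hence an $\OO$-basis of $(S\otimes\OO/\cI)_4$. So $\cI$
contains a unique element
\[
  y^4+\sum_{i=0}^2g_ix^{3-i}y^{i+1}+hx^4-\gamma x^3z,\qquad g_i,h,\gamma\in\fm,
\]
and $F_4$ is $a_3$ times this element. Comparing coefficients, we find
$a_i=a_3g_i$ for $i\le2$, $c=a_3\gamma$ and $h=t\gamma$. The criterion gives
\[
  \fm=(a_3,\,t,\,\gamma,\,g_0,\,g_1,\,g_2).
\]

\smallskip
\emph{The ideal $I=J+(x^3z,y^5)$.} Now the monomials in $x,y$ form a basis in
degree four, and those other than $y^5$ form a basis in degree five. As before,
$F_4/c$ and $F_5/a_3$ are elements of $\cI$ that reduce to $-x^3z$ and $y^5$
modulo $\fm$. In particular the six fractions
\[
  \mu=\frac{a_3}{c},\qquad g_i=\frac{a_i}{a_3}\quad(i=0,1,2),\qquad
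  h_1=\frac{tc}{a_3},\qquad h_0=\frac{c^2}{a_3}
\]
lie in $\fm$. The ideal $\fa$ that they generate contains $c=\mu h_0$,
$t=\mu h_1$, $a_3=\mu c$ and $a_i=g_ia_3$. It also contains $a_i/c=\mu g_i$, so
the two reductions already hold modulo $\fa$. The criterion gives $\fa=\fm$.
\end{proof}

\subsection{The case $n=4$}

Write $V=V'\oplus kz$, where $V'$ is spanned by $x,y,v,w$, and mark with a prime
the objects attached to the four-dimensional quadratic space $V'$. Let $\sigma$
be the reflection that fixes $V'$ and sends $z$ to $-z$.

\begin{proposition}\label{four}
The varieties $Y'$ and $X'$ are isomorphic to connected components of the fixed
schemes $Y^\sigma$ and $X^\sigma$. In particular, they are smooth.
\end{proposition}

\begin{proof}
For an ideal $I'\subset S'$ put $\iota(I')=I'S+zV'S$, and for a space of quadrics
put $\iota(W')=W'\oplus zV'$. For $d\geq1$ we have
$(S/\iota(I'))_d=(S'/I')_d\oplus kz^d$, and $q(zV')=0$. The same holds in
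families, so we obtain morphisms $Y'\to\VPS$ and $X'\to\GG$. Setting $z=0$
recovers $I'$ and $W'$. These morphisms are thus proper monomorphisms, that is,
closed immersions. They take polar simplices to polar simplices and their images
are fixed by $\sigma$. By Corollary~\ref{integral} they embed $Y'$ in $Y^\sigma$
and $X'$ in $X^\sigma$.

In characteristic zero, the fixed scheme of a finite group acting on a smooth
variety is smooth, and its tangent spaces are the spaces of invariant tangent
vectors~\cite[\S3]{Ed}. At a polar simplex in the image of $\iota$, the tangent
space to $Y$ or $X$ is $\mathfrak{so}(V)$, with $\sigma$ acting by conjugation.
The invariant part is $\mathfrak{so}(V')$. So the components of $Y^\sigma$ and
$X^\sigma$ through this point are smooth of dimension six, and they equal
$\iota(Y')$ and $\iota(X')$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

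\section{The Fano property and the Gorenstein locus}\label{sec:further}

The next statement is~\cite[Salvaged Theorem~1.1]{JRS} for $n=4,5$. As there and
in~\cite[\S6]{RS}, the point is that the complement of $U_\ell$ is a prime
divisor.

\begin{corollary}\label{fano}
For $n=4,5$, the variety $X$ is a rational Fano variety of index two. Its Picard
group is generated by the Pl\"ucker bundle $\OO(1)$.
\end{corollary}

\begin{proof}
The determinant of $\ell\colon V\to S_2/W$ is a section $s_\ell$ of $\OO(1)$,
nonzero exactly on $X\cap\GG_\ell\simeq U_\ell$. The sections $s_\ell$ with
$\ell$ isotropic have common zero set $Z=X\setminus\pi(\VPSgood)$.

We first check that $Z$ contains no divisor. For $n=5$, each component of $Z$ is
$G$-stable, so it passes through $J_2$ by Lemma~\ref{fixedspaces}.
By~\eqref{table}, the sections $s_x$ and $s_y$ restrict to $\pm a_3$ and
$\pm c^2$ on $P$. Since $Z$ is $N$-stable, Proposition~\ref{chart} gives
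$\dim Z\le8$. For $n=4$ we keep the notation of Proposition~\ref{four}. If
$\iota(W')\in\GG_\ell$, then $W'\in\GG'_{\ell'}$ for $\ell'=\ell|_{z=0}$. Hence
$\iota(Z')\subset Z$. The pairs $(gV',g\,\iota(W'))$ with $g\in G$ and $W'\in Z'$
form a set of dimension at least $\dim Z'+4$. Its second projection to $Z$ has
finite fibers, because $gV'$ is the space of linear equations of an isolated
point of the zero set of $g\,\iota(W')$ in $\PP^4$. So $\dim Z'\le4$.

Let $\ell$ be isotropic. A component of $\operatorname{div}(s_\ell)$ that missed
$\Theta$ would be a component of $X\setminus\Theta$. It would be $G$-stable and
so lie in $Z$, which is impossible. Now pull $s_\ell$ back along the \'etale
cover $G\to\Theta$, $g\mapsto g^{-1}(u_iu_j:i\ne j)$. Up to a unit we get
$\prod_i\langle g\ell,u_i\rangle$. The map $g\mapsto g\ell$ onto the isotropic
vectors is smooth with connected fibers, and each $u_i$ cuts out an integral
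quadric of rank $n-1\geq3$ there. So the $n$ factors define distinct prime
divisors, which the covering group permutes transitively. Hence
$\operatorname{div}(s_\ell)$ is prime. Its complement is an affine space, so $X$
is rational and $\operatorname{Pic}X=\mathbb Z\cdot\OO(1)$.

Write $\omega_X=\OO(-r)$, and let $\eta$ be the volume form in the coordinates of
Proposition~\ref{good}. Then $\eta\,s_\ell^r$ trivializes $\omega_X(r)$, and it
is $G$-invariant since $G$ has no nontrivial characters. Consider the element of
$G$ that multiplies $\ell$ by $\tau$ and $e_0$ by $\tau^{-1}$, and fixes the
other $e_i$. It multiplies $s_\ell$ by $\tau^n$. It multiplies $C_{ijh}$ by
$\tau^{-1-\nu}$, where $\nu$ is the number of zero indices. So it multiplies
$\eta$ by $\tau^{-10}$ for $n=5$ and by $\tau^{-8}$ for $n=4$. In both cases
$r=2$.
\end{proof}

Let $\Satbar^H$ be the closure of the saturated locus of $\Hilb^H$, and let
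$\Slip^H$ be the component whose general point is the ideal of $n$ independent
points. The last statement recovers~\cite[Theorems~1.4 and~1.7]{JRS}. Its proof
is a global form of the orthogonalization in~\cite[\S2.1]{JRS}.

\begin{proposition}\label{link}
For every $n$, the action map $\alpha\colon\GL(V)\times\VPS\to\Hilb^H$ is smooth,
and $\alpha^{-1}(\Satbar^H)=\GL(V)\times Y$. A saturated ideal lies in the image
of $\alpha$ if and only if it defines a Gorenstein scheme. For $n=4,5$, the
component $\Slip^H$ is smooth along $\GL(V)\cdot Y$.
\end{proposition}

\begin{proof}
Let $E$ be the scheme of pairs $(I,q')$ with $I\in\Hilb^H$, with $q'\in S_2^*$
nondegenerate, and with $q'(I_2)=0$. It is open in a vector bundle over
$\Hilb^H$. The map $\GL(V)\times\VPS\to E$, $(g,I)\mapsto(gI,gq)$, is a base
change of the orbit map from $\GL(V)$ to the nondegenerate forms. So it is smooth
and surjective, and $\alpha$ is smooth. Scheme-theoretic closure commutes with
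flat base change, which gives the second claim.

If $I$ is saturated, dividing by a linear nonzerodivisor identifies both $V$ and
$(S/I)_2$ with the algebra $A$ of the finite scheme defined by $I$. The fiber of
$E$ over $I$ consists of the functionals $\lambda$ on $A$ for which the pairing
$\lambda(uu')$ is nondegenerate. Such a functional exists exactly when $A$ is
Gorenstein. Finally, for $n=4,5$, Theorem~\ref{main} shows that the open subset
$\GL(V)\cdot Y$ of $\Satbar^H$ is smooth and irreducible. It contains $\Theta$,
so it is an open subset of $\Slip^H$.
\end{proof}

\end{document}
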